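\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the log-log bound for HW]{A short proof of the log-log upper bound for the mass-critical half-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kim, Kwon, and Park on the half-wave equation
\[
 i\partial_tu=|D|u-|u|^2u
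\]
on the line: even solutions with negative energy and slightly supercritical mass blow up at a finite time $T$, and
\[
 \norm{u(t)}_{\dot H^{1/2}}\lesssim\left(\frac{\log|\log(T-t)|}{T-t}\right)^{1/2}\quad\text{as}\quad t\uparrow T.
\]
We modulate only around the ground state, and use almost self-similar profiles as time-independent barriers. The profiles then need no regularity in their parameter, and a single iteration with Cauchy's estimate replaces the tail computation and the Borel summation. Like the original proof, ours takes Park's coercivity inequality for the local virial form as an input. Unlike the original proof, it does not assume that blow-up is already known.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the \emph{focusing mass-critical half-wave equation}
\begin{equation}\label{eq:HW}
 \begin{cases}
  i\partial_tu=|D|u-|u|^2u,\qquad (t,x)\in[0,T)\times\R,\\
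  u(0,x)=u_0(x),
 \end{cases}
\end{equation}
where $\widehat{|D|f}(\xi)=|\xi|\widehat f(\xi)$. Its symmetries include phase rotations and the scaling $u\mapsto\lambda^{1/2}u(\lambda t,\lambda x)$. For $u_0\in H^{1/2}$ there is a unique maximal solution $u\in C([0,T);H^{1/2})$. It conserves the mass and the energy,
\[
 M(u)=\norm{u}_{L^2}^2,\qquad E(u)=\tfrac12\norm{u}_{\dot H^{1/2}}^2-\tfrac14\norm{u}_{L^4}^4,
\]
and if $T<\infty$, then $\norm{u(t)}_{H^{1/2}}\to\infty$ as $t\uparrow T$; see \cite{KLR}. The threshold for blow-up is the mass of the ground state $Q$, the positive even optimizer of the Gagliardo--Nirenberg inequality that solves
\[
 |D|Q+Q-Q^3=0.
\]
Its uniqueness and nondegeneracy are due to Frank and Lenzmann \cite{FL}.

For the mass-critical NLS, log-log blow-up was constructed by Perelman \cite{Perelman}, and the log-log upper bound for negative-energy solutions near the ground state was proved by Merle and Rapha\"el \cite{MR05,MR03}. Lan \cite{Lan} adapted their method to fractional equations close to NLS, with a weaker bound on the rate. For \eqref{eq:HW}, Krieger, Lenzmann, and Rapha\"el \cite{KLR} found blow-up solutions of minimal mass. Park \cite{Park} established the spectral property that the Merle--Rapha\"el method requires, and deduced negative-energy blow-up with the bound $|\log(T-t)|^{1/4}(T-t)^{-1/2}$. Starting from both of Park's results, Kim, Kwon, and Park obtained the following theorem, which we reprove. The subscript $\mathrm e$ indicates even functions.

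\begin{theorem}[{\cite[Theorem 1.1]{KKP}}]\label{thm:main}
There are universal constants $\alpha^*,C^*>0$ such that, if $u_0\in H^{1/2}_{\mathrm e}(\R)$ and
\begin{equation}\label{eq:assumptions}
 0<M(u_0)-M(Q)<\alpha^*,\qquad E_0\coloneqq E(u_0)<0,
\end{equation}
then the solution of \eqref{eq:HW} blows up at a finite time $T$, and for all $t<T$ sufficiently close to $T$,
\begin{equation}\label{eq:rate}
 \norm{u(t)}_{\dot H^{1/2}}\le C^*\left(\frac{\log|\log(T-t)|}{T-t}\right)^{1/2}.
\end{equation}
\end{theorem}

The range of $t$ is printed as $0<t<T$ in the statement in \cite{KKP}, but the abstract and the proof there concern $t\uparrow T$. This restriction is necessary: $\log|\log(T-t)|$ is not positive when $e^{-1}\le T-t\le e$, and by scaling $T$ can take any value.

\begin{remark}[Method and novelties]
In \cite{KKP} the solution is decomposed around a moving profile $Q_{b(t)}$, which must be both exponentially accurate and $C^1$ in $b$. Its construction uses a scale of $\Lambda$-analytic spaces, the inversion of the linearized operator on that scale, factorial bounds for an infinite sequence of correctors, and Borel summation. We need none of these, for two reasons.

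First, our profile parameter is \emph{frozen}. Each profile provides a hyperplane that the renormalized solution can cross only very slowly, and we choose the profile after fixing the time at which we want an estimate. Thus the profile may depend discontinuously on its parameter, and only scale and phase are modulated.

Second, we never expand the profile in powers of the parameter. Along a scaling orbit, the generator of scaling is an ordinary derivative in one variable. Making that variable complex, we control it by Cauchy's estimate.
\end{remark}

\begin{remark}[Relation to earlier work]
The local virial method, the orthogonality conditions, the correction used in Lemma~\ref{lem:lambda}, and the idea that an exponentially accurate profile leads to the log-log bound come from Merle and Rapha\"el \cite{MR05,MR03}; they were carried over to \eqref{eq:HW} in \cite{Park,KKP}. Two observations are taken from \cite{KKP}: the implicit function theorem makes the scaling orbit of $Q$ analytic, and identity \eqref{eq:cancel} removes the obstruction in the phase direction. Losing an $O(\beta)$ amount of analyticity in each of $O(1/\beta)$ steps is Neishtadt's device \cite{Neishtadt}, and our iteration resembles MacKay's method for slow manifolds; see \cite[Appendix A]{KW}. We use no result proved in \cite{KKP}. From \cite{Park} we use only Proposition~\ref{prop:spectral} below, and not the blow-up theorem.
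\end{remark}

\subsection{Strategy of the proof}
Let $\Lambda=\frac12+y\partial_y$ and $(f,g)_r=\Re\int f\overline g$. We write
\[
 u(t,x)=\frac{e^{i\gamma}}{\lambda^{1/2}}\,v\Big(s,\frac x\lambda\Big),\qquad \frac{ds}{dt}=\frac1\lambda,
\]
with $v$ close to $Q$. The quantity $b=(v,i\Lambda Q)_r$ governs the rate of concentration $-\lambda_s/\lambda$, and the theorem reduces to the lower bound $b(s)\gtrsim1/\log s$.

For each small constant $\beta\ge0$ we construct a profile $P_\beta$, with $P_0=Q$, which solves the self-similar equation up to an error $O(e^{-c_0/\beta})$. One virial computation shows that $f_\beta=(v-P_\beta,i\Lambda P_\beta)_r$ satisfies
\[
 \partial_sf_\beta\ge\delta\big(\lambda|E_0|+\norm{v-P_\beta}_{\calH}^2\big)-C\big(f_\beta^2+e^{-c_0/\beta}\big),
\]
where
\[
 \norm{\epsilon}_{\calH}^2\coloneqq\norm{\epsilon}_{\dot H^{1/2}}^2+\norm{\jp y^{-2}\epsilon}_{L^2}^2.
\]
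Moreover, $b-f_\beta\sim\beta$. The case $\beta=0$ gives a time $s_0$ with $b(s_0)>0$. For all small $\beta$ we then have $f_\beta(s_0)>0$, and $f_\beta$ remains essentially nonnegative for a time exponentially long in $1/\beta$. During that time $b\gtrsim\beta$, which is the desired lower bound.

The virial computation uses the following inequality, which is also the spectral input of \cite{KKP}. Its proof in \cite{Park} is computer-assisted, and we do not reprove it.

\begin{proposition}[Spectral property, {\cite[Theorem 1.2]{Park}}]\label{prop:spectral}
Let
\[
 \mathbf H(\epsilon)\coloneqq\norm{\epsilon}_{\dot H^{1/2}}^2+\int_\R yQQ'\big(6(\Re\epsilon)^2+2(\Im\epsilon)^2\big)\,dy.
\]
There are $\delta_0,C>0$ such that every $\epsilon\in H^{1/2}_{\mathrm e}$ satisfies
\[
 \mathbf H(\epsilon)\ge\delta_0\norm{\epsilon}_{\calH}^2-C\big((\epsilon,Q)_r^2+(\epsilon,\Lambda Q)_r^2+(\epsilon,i\Lambda Q)_r^2+(\epsilon,i\Lambda^2Q)_r^2\big).
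\]
\end{proposition}

\section{Notation and preliminaries}

\underline{\textit{Notation.}} Constants in $\lesssim$, $\sim$ and $O(\cdot)$ are universal unless a subscript shows a dependence. We write $\jp y=(1+y^2)^{1/2}$, $\norm{f}_{\dot H^{1/2}}=\norm{|D|^{1/2}f}_{L^2}$, and $z\cdot w=\Re(z\overline w)$ for $z,w\in\C$. Set
\[
 G(f)\coloneqq|D|f-|f|^2f,\qquad U_\mu f(y)\coloneqq e^{\mu/2}f(e^\mu y).
\]
Then $G$ is the gradient of $E$ for $(\cdot,\cdot)_r$, the group $U_\mu$ is unitary on $L^2$ with skew-adjoint generator $\Lambda$, and
\begin{equation}\label{eq:scaling}
 G(U_\mu f)=e^\mu U_\mu G(f),\qquad E(U_\mu f)=e^\mu E(f).
\end{equation}
We use two real Hilbert spaces $X\subset Y$ of even complex-valued functions, defined by
\[
 \norm{f}_Y=\norm{\jp yf}_{L^2},\qquad \norm{f}_X^2=\norm{\jp yf}_{L^2}^2+\norm{\jp yf'}_{L^2}^2.
\]
The group $U_\mu$ is strongly continuous on both, and $\norm{\jp yf}_{L^\infty}+\norm{\Lambda f}_{L^2}\lesssim\norm{f}_X$. We have $\norm{f}_Y\sim\norm{\widehat f}_{H^1}$ and $\norm{f}_X\sim\norm{\jp\xi\widehat f}_{L^2}+\norm{\jp\xi\partial_\xi\widehat f}_{L^2}$. Since $|\xi|$ is Lipschitz, $|D|+1\colon X\to Y$ is an isomorphism. In particular, $G\colon X\to Y$ is a continuous polynomial map over $\R$.

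\smallskip
\underline{\textit{Ground state and linearized operator.}} The linearization $L=G'(Q)+1$ acts on real and imaginary parts by
\[
 L_+=|D|+1-3Q^2,\qquad L_-=|D|+1-Q^2,
\]
respectively. We use the following known facts \cite{FL,KLR}.
\begin{itemize}
\item $Q\in H^2$, $|Q|+|yQ'|\lesssim\jp y^{-2}$, and $E(Q)=0$. Hence $Q\in X$ and $\Lambda Q\in Y$.
\item On $L^2$, $\ker L_+=\operatorname{span}\{Q'\}$, $L_-\ge0$, and $\ker L_-=\operatorname{span}\{Q\}$.
\item For $f\in H^{1/2}$, the sharp Gagliardo--Nirenberg inequality reads
\begin{equation}\label{eq:GN}
 E(f)\ge\tfrac12\norm{f}_{\dot H^{1/2}}^2\big(1-M(f)/M(Q)\big),
\end{equation}
with equality only if $f=aQ(\nu(\cdot-y_0))$ for some $a\in\C$, $\nu>0$, $y_0\in\R$.
\end{itemize}
Multiplication by $Q^2$ is compact from $X$ to $Y$, so $L\colon X\to Y$ is Fredholm of index zero. As $Q'$ is odd and $L$ is symmetric,
\begin{equation}\label{eq:Fredholm}
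 \ker L=\R\,iQ,\qquad \operatorname{Ran}L=\{g\in Y:(g,iQ)_r=0\}.
\end{equation}
Since $(\Lambda Q,Q)_r=0$, we can fix a real-valued $R\in X$ with
\begin{equation}\label{eq:R}
 L(iR)=i\Lambda Q,\qquad e_1\coloneqq(R,\Lambda Q)_r=(R,L_-R)_r>0.
\end{equation}

\begin{lemma}[Weighted estimates]\label{lem:weighted}
Let $\norm{\epsilon}_{H^{1/2}}\le1$, $g\in Y$, and $\norm{P}_X+\norm{\phi}_X\lesssim1$. Then
\begin{gather}
 \norm{\jp y^{-1}\epsilon}_{L^2}+|(\epsilon,\Lambda\phi)_r|\lesssim\norm{\epsilon}_{\calH},\qquad |(\epsilon,g)_r|\lesssim\norm{\epsilon}_{\calH}\norm{g}_Y,\label{eq:Hardy}\\
 \int\big(\jp y^{-1}|\epsilon|^3+|\epsilon|^4\big)\,dy\lesssim\norm{\epsilon}_{L^2}\norm{\epsilon}_{\calH}^2,\label{eq:cubic}\\
 (G(P+\epsilon)-G(P),\phi)_r=(\epsilon,G'(P)\phi)_r+O(\norm{\epsilon}_{\calH}^2)=O(\norm{\epsilon}_{\calH}).\label{eq:Taylor}
\end{gather}
\end{lemma}
\begin{proof}
For $|x|\le1$ we have
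\[
 \frac{|\epsilon(y)|^2}{\jp y^2}\lesssim\frac{|\epsilon(x)|^2}{\jp y^2}+\frac{|\epsilon(x)-\epsilon(y)|^2}{|x-y|^2}.
\]
The integral of the last term over $\R^2$ is $2\pi\norm{\epsilon}_{\dot H^{1/2}}^2$. Integrating over $[-1,1]\times\R$ therefore bounds $\norm{\jp y^{-1}\epsilon}_{L^2}$, and hence $(\epsilon,g)_r$. To complete \eqref{eq:Hardy}, write $\Lambda\phi=(y\phi)'-\frac12\phi$ and use $|(\epsilon,(y\phi)')_r|\le\norm{\epsilon}_{\dot H^{1/2}}\norm{y\phi}_{\dot H^{1/2}}$. Next, \eqref{eq:cubic} follows from Cauchy--Schwarz, \eqref{eq:Hardy}, and $\norm{\epsilon}_{L^4}^2\lesssim\norm{\epsilon}_{L^2}\norm{\epsilon}_{\dot H^{1/2}}$. Finally, $G'(P)$ is symmetric and bounded from $X$ to $Y$, and the remainder in \eqref{eq:Taylor} is at most a constant times $\int(\jp y^{-2}|\epsilon|^2+\jp y^{-1}|\epsilon|^3)$.
\end{proof}

\section{Construction of blow-up profile}\label{sec:profile}

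We solve the self-similar equation $G(W)+W=i\beta\Lambda W$ approximately, by inserting the previous approximation into the right-hand side about $1/\beta$ times. Each step halves the bound on the error.

\begin{proposition}[Almost self-similar profile]\label{prop:profile}
We have $\Lambda^kQ\in X$ for all $k\ge0$. There are $\beta^*,c_0>0$ such that for each $\beta\in(0,\beta^*]$ there is $W\in X$ satisfying, for all $k\ge0$,
\[
 \norm{\Lambda^k(W-Q)}_X\lesssim_k\beta,\qquad \norm{\Lambda^k(G(W)+W-i\beta\Lambda W)}_Y\lesssim_ke^{-c_0/\beta}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A local inverse.} Let $X_0=\{p\in X:\Im p(0)=0\}$. This subspace is invariant under $U_\mu$, and $X=X_0\oplus\R\,iQ$. Define $F\colon\R\times X_0\times\R\to Y$ by
\[
 F(\mu,p,\kappa)\coloneqq e^{-\mu}G(p)+p+i\kappa p.
\]
Then $F(0,Q,0)=0$. The derivative in $(p,\kappa)$ at this point is $(h,\kappa)\mapsto Lh+i\kappa Q$, which is an isomorphism by \eqref{eq:Fredholm}.

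We now complexify these real spaces. That is, we regard $p$ as a pair $(p_1,p_2)$, read $ip$ as $(-p_2,p_1)$ and $|p|^2$ as $p_1^2+p_2^2$, and let $p_1,p_2,\mu,\kappa$ take complex values. Elements of the original spaces will be called real points. The map $F$ is holomorphic. By the implicit function theorem, there are $r,K>0$ such that, for $|\mu|<r$ and $\norm{g}_Y<r$, the equation
\[
 F(\mu,p,\kappa)=g
\]
has exactly one solution $(p,\kappa)$ in a fixed open neighborhood of $(Q,0)$. This solution is holomorphic in $(\mu,g)$, is a real point when $(\mu,g)$ is, and has first derivatives bounded by $K$. Denote its first component by $p=\Phi(\mu,g)$.

By \eqref{eq:scaling}, $F(\mu,U_\mu p,\kappa)=U_\mu F(0,p,\kappa)$ for real $\mu$. Uniqueness and strong continuity thus give, for each $g$ with $\norm{g}_Y<r$,
\begin{equation}\label{eq:covariance}
 \Phi(\mu,U_\mu g)=U_\mu\Phi(0,g)\qquad\text{for real $\mu$ near $0$}.
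\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{Iteration.} Assume $2K\beta<r$. Let $n=\lfloor r/(4K\beta)\rfloor$ and $D_j=\{\mu\in\C:|\mu|<r-2K\beta j\}$, so that $D_n\supset\{|\mu|<r/2\}$. With a prime denoting $\partial_\mu$, set
\[
 p_0(\mu)=\Phi(\mu,0),\qquad p_{j+1}(\mu)=\Phi\big(\mu,i\beta p_j'(\mu)\big).
\]
We claim that, for $0\le j\le n$, the map $p_{j+1}$ is defined and holomorphic on $D_j$, and
\begin{equation}\label{eq:halving}
 \sup_{D_j}\norm{p_{j+1}-p_j}_X\le K^2\beta\,2^{-j}.
\end{equation}
This holds for $j=0$ because $\norm{p_0'}_X\le K$. Suppose that it holds for all $j<m$, where $1\le m\le n$. Cauchy's estimate on discs of radius $2K\beta$ gives
\[
 \sup_{D_{j+1}}\norm{p_{j+1}'-p_j'}_X\le K2^{-j-1},\qquad j<m.
\]
Summing, we get $\norm{p_m'}_X\le2K$ on $D_m$, so $p_{m+1}$ is defined there. On $D_m$ we also have
\[
 \norm{p_{m+1}-p_m}_X\le K\beta\norm{p_m'-p_{m-1}'}_X\le K^2\beta\,2^{-m},
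\]
which proves the claim.

\smallskip
\noindent\textbf{Step 3.} \emph{The error.} Each $p_j(0)$ is a real point, and $p_j(\mu)=U_\mu p_j(0)$ for real $\mu$ near $0$. Indeed, the latter identity implies $p_j'(\mu)=U_\mu p_j'(0)$, so it follows inductively from \eqref{eq:covariance}. Differentiating it, we find
\[
 \Lambda^kp_j(0)=p_j^{(k)}(0)\in X.
\]
In particular $\Lambda^kQ\in X$, since $p_0(0)=Q$. Put $W=p_{n+1}(0)$ and $Z=\Lambda(p_n(0)-W)$. By \eqref{eq:halving} and Cauchy's estimate on $\{|\mu|<r/2\}$,
\[
 \norm{\Lambda^k(W-Q)}_X\lesssim_k\beta,\qquad \norm{\Lambda^kZ}_X\lesssim_k2^{-n}.
\]
The definition of $p_{n+1}(0)$ says that, for some $\kappa\in\R$,
\[
 G(W)+W-i\beta\Lambda W=i\beta Z-i\kappa W.
\]
Each term on the left is orthogonal to $iW$, so
\begin{equation}\label{eq:cancel}
 (G(W)+W-i\beta\Lambda W,iW)_r=0.
\end{equation}
Hence $\kappa\norm{W}_{L^2}^2=\beta(Z,W)_r$, and $|\kappa|\lesssim2^{-n}$ for small $\beta$. The proposition follows with $c_0=r\log2/(4K)$.
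\end{proof}

We use scaling and phase to place both the profiles and the solution in the real subspace
\[
 \Sigma\coloneqq\{v\in H^{1/2}_{\mathrm e}:(v,\Lambda Q)_r=(v,i\Lambda^2Q)_r=0\},
\]
which contains $Q$. Let
\[
 \mathcal K(\mu,\theta,w)\coloneqq\big((v,\Lambda Q)_r,(v,i\Lambda^2Q)_r\big),\qquad v=e^{-i\theta}U_\mu w.
\]
Moving $e^{-i\theta}U_\mu$ onto the test functions shows that $\mathcal K$ is smooth on $\R^2\times H^{-1/2}$. Its Jacobian matrix in $(\mu,\theta)$ is
\begin{equation}\label{eq:A}
 A(v)=\begin{pmatrix}-(v,\Lambda^2Q)_r&(v,i\Lambda Q)_r\\-(v,i\Lambda^3Q)_r&-(v,\Lambda^2Q)_r\end{pmatrix}=\norm{\Lambda Q}_{L^2}^2I+O(\norm{v-Q}_{L^2}).
\end{equation}
By the implicit function theorem, for $w\in H^{1/2}_{\mathrm e}$ near $Q$ there are $\mu,\theta$, continuous in $w$, with
\begin{equation}\label{eq:slice}
 e^{-i\theta}U_\mu w\in\Sigma,\qquad |\mu|+|\theta|\lesssim\norm{w-Q}_{L^2}.
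\end{equation}
From now on we write $\Gamma_\beta=e^{-c_0/\beta}$ and $\Gamma_0=0$.

\begin{lemma}[Normalized profile]\label{lem:P}
For all sufficiently small $\beta\ge0$ there are $P=P_\beta\in\Sigma$ and a real number $\omega=1+O(\beta)$ such that
\begin{gather}
 G(P)+\omega P-i\omega\beta\Lambda P=\Psi,\qquad \norm{\Psi}_Y+\norm{\Lambda\Psi}_Y\lesssim\Gamma_\beta,\label{eq:P eq}\\
 \norm{\Lambda^k(P-Q)}_X\lesssim\beta\qquad(k=0,1,2),\label{eq:P close}\\
 (P,i\Lambda Q)_r=e_1\beta+O(\beta^2).\label{eq:P b}
\end{gather}
\end{lemma}
\begin{proof}
For $\beta=0$ take $P=Q$ and $\omega=1$. Otherwise apply \eqref{eq:slice} to $W$, and set $P=e^{-i\theta}U_\mu W$ and $\omega=e^\mu$. Since $|\mu|+|\theta|\lesssim\beta$, Proposition~\ref{prop:profile} and \eqref{eq:scaling} give \eqref{eq:P eq} and \eqref{eq:P close}. Expanding \eqref{eq:P eq} at $Q$, we obtain
\[
 \norm{L(P-Q)+(\omega-1)Q-i\beta\Lambda Q}_Y\lesssim\beta^2.
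\]
Pairing with $iR$ and using \eqref{eq:R} gives \eqref{eq:P b}.
\end{proof}

\section{Modulation analysis}

Let $u$ be a solution satisfying \eqref{eq:assumptions}, with lifespan $T\in(0,\infty]$. It is even by uniqueness. We use the following standard decomposition, proved in Appendix~\ref{sec:decomposition}.

\begin{lemma}[Decomposition]\label{lem:decomposition}
For every small $\eta>0$ there is $\alpha^*>0$ such that, under \eqref{eq:assumptions}, there are $C^1$ functions $\lambda\colon[0,T)\to(0,\infty)$ and $\gamma\colon[0,T)\to\R$ with
\[
 v\coloneqq e^{-i\gamma}U_{\log\lambda}u\in\Sigma,\qquad \norm{v-Q}_{H^{1/2}}\le\eta.
\]
\end{lemma}

Implicit constants below do not depend on $\eta$, $\beta$ or $u$. We take $\eta$ small relative to them, and this fixes $\alpha^*$. By scaling and $E(Q)=0$,
\begin{equation}\label{eq:lambda}
 \lambda\norm{u}_{\dot H^{1/2}}^2\sim1,\qquad \lambda|E_0|=-E(v)\lesssim\eta.
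\end{equation}
Let $s=\int_0^t\lambda^{-1}dt'$. For $\phi\in X$ we have $(v,\phi)_r=(u,e^{i\gamma}U_{-\log\lambda}\phi)_r$. The first factor lies in $C_tH^{1/2}\cap C^1_tH^{-1/2}$ and the second in $C_tH^1\cap C^1_tL^2$. Hence $(v,\phi)_r$ is $C^1$, and \eqref{eq:HW} gives
\begin{equation}\label{eq:v}
 \partial_s(v,\phi)_r=(G(v),i\phi)_r+\gamma_s(v,i\phi)_r-\frac{\lambda_s}{\lambda}(v,\Lambda\phi)_r.
\end{equation}

Given a \emph{constant} $\beta\in[0,\eta]$, take $P,\omega,\Psi$ from Lemma~\ref{lem:P} and set
\[
 \epsilon\coloneqq v-P,\qquad m_1\coloneqq\frac{\lambda_s}{\lambda}+\omega\beta,\qquad m_2\coloneqq\gamma_s-\omega.
\]
Then $\epsilon\in\Sigma$ and $\norm{\epsilon}_{H^{1/2}}\lesssim\eta$. Note that $\lambda$, $\gamma$, $v$ and $s$ do not depend on $\beta$. Subtracting from \eqref{eq:v} the pairing of \eqref{eq:P eq} with $i\phi$, we get
\begin{equation}\label{eq:eps}
 \begin{aligned}
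 \partial_s(\epsilon,\phi)_r={}&(G(v)-G(P)+\omega\epsilon+\Psi,i\phi)_r+\omega\beta(\epsilon,\Lambda\phi)_r\\
 &-m_1(v,\Lambda\phi)_r+m_2(v,i\phi)_r.
 \end{aligned}
\end{equation}

\begin{lemma}[Modulation estimate]
We have
\begin{equation}\label{eq:mod}
 |m_1|+|m_2|\lesssim\norm{\epsilon}_{\calH}+\Gamma_\beta.
\end{equation}
Moreover, $s$ ranges over all of $[0,\infty)$.
\end{lemma}
\begin{proof}
Take $\phi=\Lambda Q$ and $\phi=i\Lambda^2Q$ in \eqref{eq:eps}. The left-hand sides vanish, so Lemma~\ref{lem:weighted} gives $A(v)(m_1,m_2)^{\mathrm T}=O(\norm{\epsilon}_{\calH}+\Gamma_\beta)$. Now \eqref{eq:mod} follows from \eqref{eq:A}.

In particular, $|\lambda_s/\lambda|\lesssim1$. If the range of $s$ were bounded, then $\lambda$ and $1/\lambda$ would be bounded. Thus $T=\int\lambda\,ds$ would be finite while $u$ stays bounded in $H^{1/2}$, contrary to the blow-up criterion.
\end{proof}

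The next inequality is used twice: with $\beta=0$ to control $\lambda$, and with $\beta>0$ as a barrier.

\begin{proposition}[Local virial inequality]\label{prop:virial}
There are universal $\delta,C_0>0$ such that, for every $\beta\in[0,\eta]$, the function $f_\beta\coloneqq(\epsilon,i\Lambda P)_r$ satisfies
\begin{equation}\label{eq:virial}
 \partial_sf_\beta\ge\delta\big(\lambda|E_0|+\norm{\epsilon}_{\calH}^2\big)-C_0\big(f_\beta^2+\Gamma_\beta\big).
\end{equation}
\end{proposition}
\begin{proof}
Since $(P,\Lambda P)_r=(P,i\Lambda^2P)_r=0$, equation \eqref{eq:v} with $\phi=i\Lambda P$ reads
\begin{equation}\label{eq:f1}
 \partial_sf_\beta=-(G(v),\Lambda P)_r-\gamma_s(\epsilon,\Lambda P)_r-\frac{\lambda_s}{\lambda}(\epsilon,i\Lambda^2P)_r.
\end{equation}
To compute the first term, expand the energy:
\begin{equation}\label{eq:energy}
 E(P+\epsilon)=E(P)+(G(P),\epsilon)_r+N(P,\epsilon),
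\end{equation}
where
\[
 N(P,\epsilon)=\tfrac12\norm{\epsilon}_{\dot H^{1/2}}^2-\int\Big(\tfrac12|P|^2|\epsilon|^2+(P\cdot\epsilon)^2+(P\cdot\epsilon)|\epsilon|^2+\tfrac14|\epsilon|^4\Big)dy.
\]
Replace $P$ by $U_\mu P$ in \eqref{eq:energy}, keep $\epsilon$ fixed, and differentiate at $\mu=0$ using \eqref{eq:scaling}. After subtracting \eqref{eq:energy}, we obtain
\begin{equation}\label{eq:f2}
 (G(v),\Lambda P)_r-E(v)=(\Lambda G(P),\epsilon)_r-\mathcal V,
\end{equation}
where $\mathcal V=N(P,\epsilon)-\partial_\mu N(U_\mu P,\epsilon)|_{\mu=0}$. Explicitly,
\begin{align*}
 \mathcal V={}&\tfrac12\norm{\epsilon}_{\dot H^{1/2}}^2+\int\Big((P\cdot yP')|\epsilon|^2+2(P\cdot\epsilon)(yP'\cdot\epsilon)\Big)dy\\
 &+\int\Big(\big((\Lambda P-P)\cdot\epsilon\big)|\epsilon|^2-\tfrac14|\epsilon|^4\Big)dy.
\end{align*}
With $Q$ in place of $P$, the first line is $\frac12\mathbf H(\epsilon)$. By \eqref{eq:P close}, $|P-Q|+|y(P-Q)'|\lesssim\eta\jp y^{-1}$. Hence \eqref{eq:Hardy} and \eqref{eq:cubic} give $\mathcal V=\frac12\mathbf H(\epsilon)+O(\eta\norm{\epsilon}_{\calH}^2)$.

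By \eqref{eq:P eq}, $\Lambda G(P)=-\omega\Lambda P+i\omega\beta\Lambda^2P+\Lambda\Psi$. Inserting this and \eqref{eq:f2} into \eqref{eq:f1} yields
\[
 \partial_sf_\beta=\lambda|E_0|+\mathcal V-m_1(\epsilon,i\Lambda^2P)_r-m_2(\epsilon,\Lambda P)_r-(\epsilon,\Lambda\Psi)_r.
\]
Since $\epsilon\in\Sigma$, the coefficients of $m_1$ and $m_2$ are $O(\eta\norm{\epsilon}_{\calH})$ by \eqref{eq:P close} and \eqref{eq:Hardy}. Therefore, by \eqref{eq:mod},
\begin{equation}\label{eq:f3}
 \partial_sf_\beta=\lambda|E_0|+\tfrac12\mathbf H(\epsilon)+O(\eta\norm{\epsilon}_{\calH}^2+\Gamma_\beta).
\end{equation}

Two of the four scalar products in Proposition~\ref{prop:spectral} vanish because $\epsilon\in\Sigma$. A third is $(\epsilon,i\Lambda Q)_r=f_\beta+O(\eta\norm{\epsilon}_{\calH})$. For the last one we return to \eqref{eq:energy}. By \eqref{eq:scaling} and \eqref{eq:P eq},
\[
 E(P)=(G(P),\Lambda P)_r=(\Psi,\Lambda P)_r=O(\Gamma_\beta).
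\]
Also $\norm{G(P)+Q}_Y\lesssim\eta$ and $|N(P,\epsilon)|\lesssim\norm{\epsilon}_{\calH}^2$. Thus $(\epsilon,Q)_r=\lambda|E_0|+O(\eta\norm{\epsilon}_{\calH}+\Gamma_\beta)$. Using $\lambda|E_0|\lesssim\eta$, we conclude from Proposition~\ref{prop:spectral} that
\[
 \mathbf H(\epsilon)\ge\delta_0\norm{\epsilon}_{\calH}^2-C\big(f_\beta^2+\eta\lambda|E_0|+\eta^2\norm{\epsilon}_{\calH}^2+\Gamma_\beta\big).
\]
For small $\eta$, this and \eqref{eq:f3} prove \eqref{eq:virial}.
\end{proof}

We now relate the scale to
\[
 b\coloneqq f_0=(v,i\Lambda Q)_r=O(\eta).
\]

\begin{lemma}[Control of the scale]\label{lem:lambda}
There are $C^1$ functions $\ell_\pm$ with $\frac12\lambda\le\ell_\pm\le2\lambda$ and
\begin{equation}\label{eq:ell}
 \pm\big(e_1\partial_s\log\ell_\pm+b\big)\ge\lambda|E_0|-\tfrac12|b|.
\end{equation}
Moreover, $b(s_0)>0$ for some $s_0\ge0$.
\end{lemma}
\begin{proof}
Take $\beta=0$, so that $\epsilon=v-Q$, and put $\phi=R$ in \eqref{eq:eps}. By \eqref{eq:Taylor} and \eqref{eq:R}, the first term on the right is $b+O(\norm{\epsilon}_{\calH}^2)$. By \eqref{eq:Hardy}, $(v,\Lambda R)_r=-e_1+O(\norm{\epsilon}_{\calH})$ and $(v,iR)_r=O(\norm{\epsilon}_{\calH})$. Hence \eqref{eq:mod} gives a universal $C_1$ with
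\[
 \Big|e_1\frac{\lambda_s}{\lambda}+b-\partial_s(\epsilon,R)_r\Big|\le C_1\norm{\epsilon}_{\calH}^2.
\]
Let $B=(C_1+1)/\delta$ and define
\[
 \ell_\pm\coloneqq\lambda\exp\Big(\frac{-(\epsilon,R)_r\pm Bb}{e_1}\Big)=\lambda\,(1+O(\eta)).
\]
By \eqref{eq:virial} with $\beta=0$,
\[
 \pm\big(e_1\partial_s\log\ell_\pm+b\big)\ge Bb_s-C_1\norm{\epsilon}_{\calH}^2\ge\lambda|E_0|-BC_0b^2,
\]
which implies \eqref{eq:ell} for small $\eta$.

If $b\le0$ on $[0,\infty)$, then \eqref{eq:ell} gives $e_1\partial_s\log\ell_+\ge\frac12|E_0|\ell_+$, that is, $\partial_s(1/\ell_+)\le-|E_0|/(2e_1)$. This is impossible for a positive function on $[0,\infty)$.
\end{proof}

\begin{lemma}[Barrier]\label{lem:barrier}
For all sufficiently large $s$, we have $b(s)\ge e_1c_0/(10\log s)$.
\end{lemma}
\begin{proof}
For $\beta\in[0,\eta]$, estimates \eqref{eq:P close} and \eqref{eq:P b} give
\[
 f_\beta=b-(P,i\Lambda Q)_r+(\epsilon,i\Lambda(P-Q))_r=b-e_1\beta+O(\eta\beta).
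\]
Thus, at all times,
\begin{equation}\label{eq:compare}
 \tfrac12e_1\beta\le b-f_\beta\le2e_1\beta.
\end{equation}
Fix a large time $\sigma>s_0$ and choose $\beta=c_0/(4\log\sigma)$, so that $\Gamma_\beta=\sigma^{-4}$. If $\sigma$ is large enough, then $\beta\le\eta$, and $f_\beta(s_0)>0$ by \eqref{eq:compare}.

Suppose that $f_\beta(\sigma)\le-\sigma^{-2}$. Then there is an interval $[s_1,s_2]\subset[s_0,\sigma]$ on which $|f_\beta|\le\sigma^{-2}$, with $f_\beta(s_1)=0$ and $f_\beta(s_2)=-\sigma^{-2}$. On this interval \eqref{eq:virial} gives $\partial_sf_\beta\ge-2C_0\sigma^{-4}$. Hence $\sigma^{-2}\le2C_0\sigma^{-3}$, which is false for large $\sigma$. So $f_\beta(\sigma)>-\sigma^{-2}$, and \eqref{eq:compare} yields
\[
 b(\sigma)\ge\frac{e_1c_0}{8\log\sigma}-\frac1{\sigma^2}\ge\frac{e_1c_0}{10\log\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=c_0/40$. By \eqref{eq:ell} and Lemma~\ref{lem:barrier}, $\partial_s\log\ell_-\le-2a/\log s$ for large $s$. Therefore $h(s)\coloneqq\ell_-(s)\log s$ satisfies, for large $s$,
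\begin{equation}\label{eq:h}
 h_s\le\Big(-2a+\frac1s\Big)\ell_-\le-a\ell_-=-\frac{a}{\log s}\,h.
\end{equation}
Integrating $a\ell_-\le-h_s$, we find
\begin{equation}\label{eq:T}
 T-t=\int_s^\infty\lambda\,ds'\le\frac2a\,h(s)\le\frac4a\,\lambda(s)\log s.
\end{equation}
In particular $T<\infty$, so $u$ blows up. The last expression in \eqref{eq:h} shows that $h(s)\lesssim_ue^{-as/\log s}$. By \eqref{eq:T}, $T-t\le e^{-\sqrt s}$ for large $s$, and so $\log s\le2\log|\log(T-t)|$. Combining this with \eqref{eq:lambda} and \eqref{eq:T}, we obtain, for $t$ close to $T$,
\[
 \norm{u(t)}_{\dot H^{1/2}}^2\lesssim\frac1\lambda\le\frac8a\cdot\frac{\log|\log(T-t)|}{T-t}.
\]
The constants in this line are universal, which proves \eqref{eq:rate}.
\end{proof}

\appendix
\section{Decomposition}\label{sec:decomposition}

For completeness we include the usual variational argument; compare \cite{MR05,KKP}.

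\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
\textbf{Step 1.} Let $w_n\in H^{1/2}_{\mathrm e}$ satisfy
\[
 \norm{w_n}_{\dot H^{1/2}}=\norm{Q}_{\dot H^{1/2}},\qquad E(w_n)\le0,\qquad M(w_n)\to M(Q).
\]
We show that a subsequence converges in $H^{1/2}$ to $e^{i\theta}Q$ for some $\theta$. The norms $\norm{w_n}_{L^4}$ are bounded below. Summing the Sobolev inequality over the intervals $I_k=[k,k+1]$ gives
\[
 \norm{w_n}_{L^4}^4\lesssim\norm{w_n}_{H^{1/2}}^2\sup_k\norm{w_n}_{L^4(I_k)}^2.
\]
By Rellich's theorem, along a subsequence, suitable translates $w_n(\cdot+x_n)$ converge weakly in $H^{1/2}$ and almost everywhere to some $w\ne0$. Let $r_n=w_n(\cdot+x_n)-w$. Weak convergence and the Brezis--Lieb lemma \cite{BL} give
\[
 M(w)+M(r_n)\to M(Q),\qquad E(w)+E(r_n)\le o(1).
\]
By \eqref{eq:GN}, $E(w)\ge0$, and $E(r_n)\gtrsim_w\norm{r_n}_{\dot H^{1/2}}^2$ for large $n$. Hence $E(w)=0$ and $r_n\to0$ in $\dot H^{1/2}$. Now \eqref{eq:GN} forces $M(w)=M(Q)$, so $r_n\to0$ in $L^2$ as well.

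Thus $w$ attains equality in \eqref{eq:GN} and has the same $L^2$ and $\dot H^{1/2}$ norms as $Q$. It follows that $w_n-e^{i\theta}Q(\cdot-y_n)\to0$ in $H^{1/2}$ for some $\theta$ and $y_n$. Since $w_n$ is even, $Q(\cdot-y_n)-Q(\cdot+y_n)\to0$ in $L^2$, and therefore $y_n\to0$.

\smallskip
\noindent\textbf{Step 2.} Define the continuous function $\mu_0(t)$ by requiring that $w(t)=U_{\mu_0(t)}u(t)$ have the same $\dot H^{1/2}$ norm as $Q$. By Step~1, the $H^{1/2}$ distance from $w(t)$ to the circle $\{e^{i\theta}Q\}$ is $o(1)$ as $\alpha^*\to0$, uniformly in $t$ and $u$. So $\int w(t)Q\,dy$ never vanishes and has a continuous argument $\theta_0(t)$, and $\norm{e^{-i\theta_0}w-Q}_{H^{1/2}}=o(1)$.

Apply \eqref{eq:slice} to $e^{-i\theta_0}w$, and set $\log\lambda=\mu_0+\mu$ and $\gamma=\theta_0+\theta$. These functions are continuous, $v\in\Sigma$, and $\norm{v-Q}_{H^{1/2}}\le\eta$ if $\alpha^*$ is small. Finally, they solve $\mathcal K(\log\lambda,\gamma,u(t))=0$, where $u\in C^1([0,T);H^{-1/2})$ and the Jacobian matrix $A(v)$ is invertible by \eqref{eq:A}. By the implicit function theorem, they are $C^1$.
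\end{proof}

\end{document}
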